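\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Cl}{\mathrm{Cl}_2}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\begin{document}

\begin{center}
{\bf Color Dipole Picture of Deep Inelastic Scattering:\\
Exact Cross Sections and a Sharp Bound on \boldmath$\sigma_L/\sigma_T$}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
We evaluate the longitudinal and transverse photoabsorption cross sections of
the color dipole picture exactly and in closed form, for arbitrary lower and
upper limits on the mass of the $q\bar q$ fluctuations. The result replaces the
approximate factorized expressions of Kuroda and Schildknecht, and it disproves
the assumption on the upper mass limit that they contain. We also prove that
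every dipole cross section built from a non-negative gluon distribution that is
independent of the quark momentum fraction obeys, without mass limits and for
any quark masses,
$\sigma_L/\sigma_T\le(6-4\cG)/(14\cG-5)=0.2986\ldots$, where $\cG$ is Catalan's
constant. This bound is attained. For this class of models it improves the
Ewerz--Nachtmann bound of $0.37248$.

\section{Introduction}

In deep inelastic scattering (DIS) at small $x\cong Q^2/W^2$, a photon of
virtuality $Q^2$ turns into a quark-antiquark pair long before it reaches the
proton. The pair, a color dipole, then scatters at the center-of-mass energy $W$
by gluon exchange. This is the color dipole picture (CDP) \cite{NZ,CSS}, the QCD
realization of generalized vector dominance \cite{GVD}. The mass of the pair is
limited from below by the hadronic threshold, $m_0$, and from above by a mass
$m_1$ that ensures a long lifetime.

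Kuroda and Schildknecht \cite{KS16}, building on refs.~\cite{CSST,KS12}, gave
closed expressions for the photoabsorption cross sections with both limits.
These expressions have remained the basis of later work \cite{KS17,BKS}. They
are approximate in three respects. A correction due to $m_0$ is dropped, the
dependence on $m_1$ is derived only at leading order for large $Q^2$ and $m_1$,
and its extension to small $Q^2$ rests on an assumption. The complete correction
terms were left to numerical integration.\footnote{A different constraint, on
the mass of the produced pair alone, was recently studied numerically in
ref.~\cite{BLMT}. We do not treat it here.} We remove all three approximations.

The same integrals determine the longitudinal-to-transverse ratio $R$. Ewerz and
Nachtmann \cite{EN} showed that $R\le0.37248$ for any non-negative dipole cross
section that does not depend on the quark momentum fraction; compare also
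refs.~\cite{EMN,EMNS}. Fitted dipole cross sections give smaller, nearly
model-independent maxima \cite{NP}. We find the best possible bound under the
stronger requirement that the underlying gluon distribution be non-negative.

Section 2 contains the exact cross sections and the bound on $R$. In Section 3
we compare them with the previous results, and we conclude in Section 4. The
derivations are given in Appendices A to C.

\section{The Photoabsorption Cross Section for a Finite Mass Range, Theory}

Section 2.1 recalls the formulation of ref.~\cite{KS16}, written so as to allow
for quark masses. The new results are in Sections 2.2 and 2.3.

\subsection{The color dipole picture, formulation from 2016}

Let $z$ be the momentum fraction of the quark, $w=z(1-z)$, and
$\epsilon^2=wQ^2+m_f^2$ for a flavor of mass $m_f$ and charge $Q_f$. The CDP is
defined by \cite{NZ,CSS}
\begin{equation}
\sigma_{\gamma^*_{L,T}p}=\sum_f\int_0^1dz\int d^2r_\perp\,|\psi_{L,T}|^2
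\int d^2l\;\tilde\sigma(l^2,w,W^2)\bigl(1-e^{-i\vec l\cdot\vec r_\perp}\bigr),
\label{cdp}
\end{equation}
where $\tilde\sigma$ is the distribution of the transverse gluon momentum
$\vec l$, and
\begin{equation}
\begin{split}
|\psi_L|^2&=\frac{3\alpha Q_f^2}{2\pi^2}\,4w^2Q^2K_0^2(\epsilon r_\perp),\\
|\psi_T|^2&=\frac{3\alpha Q_f^2}{2\pi^2}
\bigl[(1-2w)\epsilon^2K_1^2(\epsilon r_\perp)+m_f^2K_0^2(\epsilon r_\perp)\bigr].
\end{split}
\end{equation}
One passes to momentum space by inserting
$K_0(\epsilon r_\perp)=\int\frac{d^2k_\perp}{2\pi}
e^{i\vec k_\perp\cdot\vec r_\perp}/(k_\perp^2+\epsilon^2)$ and its gradient. Two
quark momenta appear, $\vec k_\perp$ and $\vec k_\perp'=\vec k_\perp-\vec l$,
with pair masses $M^2=(k_\perp^2+m_f^2)/w$ and $M'^2=(k_\perp'^2+m_f^2)/w$. As
in (A.10) of ref.~\cite{KS16}, the whole integrand is restricted to
\begin{equation}
m_0^2\le M^2,\,M'^2\le m_1^2 .
\label{window}
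\end{equation}

We measure momenta in units of $l$ and write them as complex numbers, $k$ and
$k'=k-1$. With
\begin{equation}
\tau=\frac{\epsilon^2}{l^2},\qquad \beta=\frac{m_f^2}{\epsilon^2},\qquad
a_j=\frac{\max(0,\,wm_j^2-m_f^2)}{l^2}\quad(j=0,1),
\end{equation}
the cross sections become
\begin{equation}
\begin{split}
\sigma_{\gamma^*_Lp}&=\frac{3\alpha}{2\pi}\sum_fQ_f^2\int dz\int d^2l\;
\tilde\sigma\;4w(1-\beta)I_L,\\
\sigma_{\gamma^*_Tp}&=\frac{3\alpha}{2\pi}\sum_fQ_f^2\int dz\int d^2l\;
\tilde\sigma\;\bigl[(1-2w)I_T+\beta I_L\bigr].
\end{split}
\label{general}
\end{equation}
After symmetrization in $k$ and $k'$, the functions $I_{L,T}(\tau;a_0,a_1)$ are
\begin{equation}
I_L=\frac{\tau}{2\pi}\int_\Omega d^2k\Bigl(\frac1D-\frac1{D'}\Bigr)^2,\qquad
I_T=\frac1{2\pi}\int_\Omega d^2k\,\Bigl|\frac kD-\frac{k'}{D'}\Bigr|^2,
\label{ILT}
\end{equation}
where $D=\tau+|k|^2$, $D'=\tau+|k'|^2$, and $\Omega$ is the region
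$a_0\le|k|^2,|k'|^2\le a_1$.

The ansatz of refs.~\cite{CSST,KS16} has $m_f=0$ and
$\tilde\sigma=(\sigma^{(\infty)}/\pi)\,\delta(l^2-w\Lambda^2)$, where
$\Lambda^2\equiv\Lambda^2_{sat}(W^2)$ is the saturation scale. The arguments of
$I_{L,T}$ are then independent of $z$,
\begin{equation}
\tau=\frac{Q^2}{\Lambda^2},\qquad a_0=\mu\equiv\frac{m_0^2}{\Lambda^2},\qquad
a_1=\xi\equiv\frac{m_1^2}{\Lambda^2},
\end{equation}
and the low-$x$ scaling variable is $\eta=\tau+\mu$. The larger size of
transversely polarized pairs is described by $\Lambda^2\to\rho\Lambda^2$ in the
transverse cross section. With $R_{e^+e^-}=3\sum_fQ_f^2$, one obtains
\begin{equation}
\sigma_{\gamma^*_Lp}=\frac{\alpha R_{e^+e^-}}{3\pi}\sigma^{(\infty)}
I_L(\tau;\mu,\xi),\qquad
\sigma_{\gamma^*_Tp}=\frac{\alpha R_{e^+e^-}}{3\pi}\sigma^{(\infty)}
I_T\Bigl(\frac\tau\rho;\frac\mu\rho,\frac\xi\rho\Bigr).
\label{sig}
\end{equation}
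These are the integrals (A.3) and (A.4) of ref.~\cite{KS16}. The main result of
that paper is their factorized approximation
\begin{equation}
I_{L,T}\approx I^{(1)}_{L,T}(\eta,\mu)\,G_{L,T}(u),\qquad
G_L=\frac{u^3+3u^2}{(1+u)^3},\qquad G_T=\frac{2u^3+3u^2+3u}{2(1+u)^3},
\label{fact}
\end{equation}
with $u=\xi/\eta$. The elementary functions $I^{(1)}_{L,T}$ \cite{CSST} result
from the unsymmetrized integrals if only the limit $M^2\ge m_0^2$ is kept.

\subsection{Exact evaluation}

Since $D+D'-2(\tau+\mathrm{Re}\,\bar kk')=1$, the sum of the two integrals in
\eqref{ILT} has the integrand $1/(2\pi DD')$. Accordingly,
\begin{equation}
I_L=K-2\tau J,\qquad I_T=(1+2\tau)J-K,
\label{split}
\end{equation}
where
\begin{equation}
J=\frac1{2\pi}\int_\Omega\frac{d^2k}{DD'},\qquad
K=\frac{\tau}{2\pi}\int_\Omega d^2k\Bigl(\frac1{D^2}+\frac1{D'^2}\Bigr).
\label{JK}
\end{equation}
For $\tau>0$ we introduce
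\begin{equation}
S=\sqrt{1+4\tau},\qquad\lambda=\ln\frac{S+1}{S-1},\qquad c_\pm=\frac{1\pm S}2,
\end{equation}
and the function
\begin{equation}
\chi(p,\theta)=\theta+2\arctan\frac{p\sin\theta}{1-p\cos\theta},\qquad(-1<p<1).
\end{equation}
To a circle $|k|^2=a>0$ we attach the numbers
\begin{equation}
X=(\tau+a+1)^2-4a,\qquad N=\frac{\tau+a+1+\sqrt X}2,\qquad r=\frac{\sqrt a}N,
\end{equation}
as well as
\begin{equation}
(s_\pm,p_\pm)=\begin{cases}(+1,\;c_\pm/\sqrt a)&\text{for }c_\pm^2<a,\\
(-1,\;\sqrt a/c_\pm)&\text{for }c_\pm^2>a,\\
(0,\;0)&\text{for }c_\pm^2=a.\end{cases}
\label{sp}
\end{equation}
With $\chi_\pm=\chi(p_\pm,\theta)$, we define
\begin{align}
\cK(a,\theta)&=\frac1{2\pi}\Bigl[\frac{\tau+3a}{\tau+a}\,\theta
+\frac{a-\tau-1}{\sqrt X}\,\chi(r,\theta)\Bigr],\label{Karc}\\
\cJ(a,\theta)&=\frac1{\pi S}\bigl[\lambda\theta+s_+h_+-s_-h_-\bigr],
\label{Jarc}\\
h_\pm&=\frac{\chi_\pm}2\Bigl(\ln\frac{N(1-rp_\pm)^2}{\tau+a}\pm\lambda\Bigr)
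\nonumber\\
&\quad+\mathrm{Im}\Bigl[\Li\bigl(-p_\pm e^{i\chi_\pm}\bigr)
-\Li\Bigl(\frac{r-p_\pm}{1-rp_\pm}\,e^{i\chi_\pm}\Bigr)\Bigr].\label{h}
\end{align}
All arguments of the dilogarithm $\Li(\zeta)=\sum_{n\ge1}\zeta^n/n^2$ lie inside
the unit circle, so no choice of branch is involved.

Our first result, derived in Appendix A, is the following. \emph{For all
$\tau>0$ and $0\le a_0<a_1<\infty$,}
\begin{equation}
\boxed{\;J=\sum_{i,j=0}^1(-1)^{i+j}\cJ(a_i,\theta_{ij}),\qquad
K=\sum_{i,j=0}^1(-1)^{i+j}\cK(a_i,\theta_{ij}),\;}
\label{main}
\end{equation}
\emph{where}
\begin{equation}
\theta_{ij}=\arccos\frac{a_i+1-a_j}{2\sqrt{a_i}}.
\label{thetaij}
\end{equation}
The angle is read as $0$ if the argument exceeds $1$, and as $\pi$ if it is
below $-1$. For $a_0=0$ the terms with $i=0$ are absent.

Equations \eqref{split} and \eqref{main} give the cross sections \eqref{sig}
with no integration left and with no condition on the size of $\mu$, $\eta$ or
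$\xi$. Inserted into \eqref{general}, they also give the exact kernel for any
other $\tilde\sigma$ and for massive quarks.

The result simplifies for
\begin{equation}
\mu\le\tfrac14,\qquad\sqrt\xi\ge1+\sqrt\mu,
\label{phys}
\end{equation}
which covers the HERA energies. Here $\theta_{00}=\theta_{10}=0$,
$\theta_{01}=\pi$, and $\theta_{11}=\theta_\xi\equiv\arccos(1/(2\sqrt\xi))$.
With $X_0=(1+\eta)^2-4\mu$,
\begin{equation}
\begin{split}
J&=\frac1S\ln\frac{S^2-\eta+S\sqrt{X_0}}{(S+1)\,\eta}
+\Bigl[\cJ(\xi,\theta_\xi)-\frac\lambda S\Bigr],\\
K&=\frac12-\frac\mu\eta+\frac{1+\eta-2\mu}{2\sqrt{X_0}}
+\bigl[\cK(\xi,\theta_\xi)-1\bigr].
\end{split}
\label{simple}
\end{equation}
The square brackets do not depend on $m_0$, and they vanish for $\xi\to\infty$.
The two mass limits thus act additively, and the complete dependence on $m_0$ is
elementary.

We note three limits, which are derived in Appendix B.
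\begin{itemize}
\item[i)] Photoproduction. For $\tau=0$ and $\mu>0$ we have $I_L=0$ and, under
\eqref{phys},
\begin{equation}
I_T=\ln\frac{1-\mu}\mu+\frac{\pi+3\varphi}{2\pi}\ln\Bigl(1-\frac1\xi\Bigr)
+\frac{3\Cl(\pi-\varphi)-\Cl(\pi-3\varphi)}{2\pi},
\label{photo}
\end{equation}
where $\varphi=\pi-2\theta_\xi$ and $\Cl(\theta)=\mathrm{Im}\,\Li(e^{i\theta})$.
\item[ii)] The limit $\xi\to\infty$ at fixed $u=\xi/\eta$ and fixed $\mu$:
\begin{equation}
\begin{split}
I_L&=\frac1{6\eta}\Bigl[G_L(u)-\frac{16}{\pi\sqrt\xi}\,\frac{u^2}{(1+u)^4}
+O(1/\xi)\Bigr],\\
I_T&=\frac1{3\eta}\Bigl[G_T(u)-\frac1{\pi\sqrt\xi}\,
\frac{u(3-2u+3u^2)}{(1+u)^4}+O(1/\xi)\Bigr].
\end{split}
\label{fixedu}
\end{equation}
The factors in \eqref{fact} are recovered. Their first correction is of order
$1/\sqrt\xi$.
\item[iii)] The limit $\xi\to\infty$ at fixed $\tau$ and $\mu$:
\begin{equation}
I_T=I_T\big|_{\xi=\infty}-\frac1{2\xi}+O(\xi^{-3/2}),\qquad
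I_L=I_L\big|_{\xi=\infty}-\frac\tau{2\xi^2}+O(\xi^{-5/2}).
\label{fixedtau}
\end{equation}
\end{itemize}

\subsection{The longitudinal-to-transverse ratio}

We turn to $R=\sigma_{\gamma^*_Lp}/\sigma_{\gamma^*_Tp}$. For the ansatz of
Section 2.1 it is given exactly by \eqref{sig} and \eqref{main}. Most other
applications of the CDP use \eqref{cdp} without the limits \eqref{window}, and
with a distribution $\tilde\sigma$ that is independent of $z$. This is the
setting of refs.~\cite{EN,EMN,EMNS}. In this case, \eqref{general} reads
\begin{equation}
\sigma_{\gamma^*_{L,T}p}=\frac{3\alpha}{2\pi}\sum_fQ_f^2\int d^2l\;
l^2\tilde\sigma\;\Phi_{L,T}(Q^2,l^2,m_f^2),
\label{kt}
\end{equation}
with the impact factors
\begin{equation}
\Phi_L=\frac1{l^2}\int_0^1dz\,4w(1-\beta)I_L,\qquad
\Phi_T=\frac1{l^2}\int_0^1dz\,\bigl[(1-2w)I_T+\beta I_L\bigr],
\label{Phi}
\end{equation}
where $I_{L,T}=I_{L,T}(\tau;0,\infty)$.

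Our second result is the following. \emph{Let $Q^2>0$, let $\tilde\sigma\ge0$ be
independent of $z$, and let the cross sections \eqref{kt} be finite and
non-zero. Then, for arbitrary quark masses,}
\begin{equation}
\boxed{\;R\le R_*=\frac{6-4\cG}{14\cG-5}=0.29860\ldots,\qquad
\frac{F_L}{F_2}\le\frac{6-4\cG}{1+10\cG}=0.22994\ldots\;}
\label{bound}
\end{equation}
\emph{Equality holds if and only if the contributing quarks are massless and
$l^2\tilde\sigma$ is concentrated at $l^2=Q^2$.} Here $F_L/F_2=R/(1+R)$, and
$\cG=\sum_{n\ge0}(-1)^n/(2n+1)^2=0.915965\ldots$ The distribution may depend in
any way on the flavor, on $W$, and on $x$.

In Appendix C we prove that $\Phi_L\le R_*\Phi_T$, with equality only for
$m_f=0$ and $l^2=Q^2$. The bound follows by integration in \eqref{kt}. The idea
of bounding $R$ by the largest ratio of two kernels is that of Ewerz and
Nachtmann \cite{EN}, who applied it in position space.

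Both conditions on $\tilde\sigma$ are needed. If only the dipole cross section
in position space is required to be non-negative, $R$ can approach $0.37248$.
This needs a cross section sharply peaked at one dipole size \cite{EMNS}. If a
dependence on $z$ is admitted, neither bound applies \cite{Comment}; for
$\rho=1$, \eqref{fixedu} gives $R\to1/2$ at large $u$. The condition
$\tilde\sigma\ge0$ is what allows $l^2\tilde\sigma$ to be read as a gluon
density. It holds for the model of ref.~\cite{GBW}, where $\tilde\sigma$ is a
Gaussian, and it has been imposed in a recent global fit \cite{Dai}. Several
common parametrizations violate it \cite{GP}.

\section{Exact versus Previous Results}

For a fit, one eliminates $\sigma^{(\infty)}$ in favor of the photoproduction
cross section, as in ref.~\cite{KS16}. From \eqref{sig},
\begin{equation}
\sigma_{\gamma^*p}(W^2,Q^2)=\sigma_{\gamma p}(W^2)\,
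\frac{I_L(\tau;\mu,\xi)+I_T(\tau/\rho;\mu/\rho,\xi/\rho)}
{I_T(0;\mu/\rho,\xi/\rho)},
\label{fit}
\end{equation}
where \eqref{simple} and \eqref{photo} are to be inserted. We have not refitted
the data. For the comparison with \eqref{fact} we put $\rho=1$ and take from
ref.~\cite{KS16}
\begin{equation}
\Lambda^2=0.31\,(W^2/\mathrm{GeV}^2)^{0.27}\,\mathrm{GeV}^2,\qquad
m_0^2=0.15\,\mathrm{GeV}^2,\qquad\xi=130 .
\end{equation}
Condition \eqref{phys} then holds for $W^2\ge12\,\mathrm{GeV}^2$.

We begin with the lower mass limit. The numerical integrations published in
Appendix C of ref.~\cite{KS16}, which contain no upper limit, provide an
independent check of \eqref{simple}. Table 1 shows agreement for $R$ to the
quoted digits, while \eqref{fact} is too low by 6 to 7\,\%. For photoproduction,
\eqref{photo} gives the relative correction $\ln(1-\mu)/\ln(1/\mu)$ to
$I_T^{(1)}=\ln(1/\mu)$. At $W^2=50$, $625$ and $4\times10^4\,\mathrm{GeV}^2$ this
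equals $-0.103$, $-0.0361$ and $-0.00783$. Table C.1 of ref.~\cite{KS16} lists
$-0.103$, $-0.0359$ and $-0.00779$, within 1\,\% of these values.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}\hline
$Q^2$ (GeV$^2$)&approximation \eqref{fact}&numerical integration&
closed form \eqref{simple}\\\hline
0.1&0.101&0.108&0.1077\\
1&0.319&0.343&0.3426\\
10&0.457&0.487&0.4865\\\hline
\end{tabular}
\caption{The ratio $R$ at $W=200$ GeV for $\rho=1$ and $\xi\to\infty$. The second
and third columns are quoted from Table C.3 of ref.~\cite{KS16}.}
\end{table}

We turn to the upper mass limit. At large $\eta$, the $1/\sqrt\xi$ terms in
\eqref{fixedu} are not small for $\xi=130$. At $u=1$ they lower $I_L$ by
5.6\,\% and $I_T$ by 1.4\,\%. For $u\ll1$ the reductions grow to
$16/(3\pi\sqrt\xi)\cong15\,\%$ and $2/(\pi\sqrt\xi)\cong5.6\,\%$.

At small $\eta$ the difference is qualitative. The extension of \eqref{fact} to
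$\eta<1$ in ref.~\cite{KS16} assumes that the upper limit acts through a factor
that depends on $u$ alone. According to \eqref{fixedtau}, the transverse factor
at large $u$ is
\begin{equation}
1-\frac1{2u\,\eta I_T|_{\xi=\infty}}+\ldots
\end{equation}
The product $\eta I_T|_{\xi=\infty}$ tends to $1/3$ at large $\eta$, which
reproduces $G_T\cong1-3/(2u)$. At $Q^2=0$, however, it equals
$\mu\ln((1-\mu)/\mu)$, which vanishes at high energy. The assumption therefore
does not hold.

This matters little for the cross section at $\xi=130$, but it changes the
range of masses needed to produce it. From $G_T$, ref.~\cite{KS17} inferred that
a fraction $1-\delta$ of the cross section comes from masses below
$m_1^2=3(Q^2+m_0^2)/(2\delta)$, independently of $W$. For $\delta\to0$,
\eqref{fixedtau} gives instead
\begin{equation}
m_1^2\cong\frac{\Lambda^2}{2\delta\,J|_{\xi=\infty}}\cong
\begin{cases}(Q^2+m_0^2)/\delta&\text{for }\eta\gg1,\\
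\Lambda^2/\bigl(2\delta\ln(1/\eta)\bigr)&\text{for }\eta\ll1.\end{cases}
\end{equation}
With the restriction \eqref{window}, the active mass range in the saturation
region thus grows with the energy. Indeed, $\Omega$ is empty for $2m_1<\Lambda$.
For example, at $W=10^4$ GeV and $Q^2=0$, ref.~\cite{KS17} assigns 90\,\% of the
cross section to $m_1=1.5$ GeV. Since $\Lambda^2=44.8\,\mathrm{GeV}^2$ at this
energy, the integrals \eqref{ILT} vanish for this value of $m_1$.

Finally, we consider the measured ratio $R$. In the parametrization
$R=1/(2\rho)$, the HERA data were found to require $\rho\cong2$ \cite{KS16},
whereas an estimate of dipole sizes had suggested $\rho=4/3$ \cite{KS12}. The
bound \eqref{bound} corresponds to $\rho\ge1.674$, compared with $\rho\ge1.342$
from ref.~\cite{EN}. The empirical value respects it. A measurement of $R>R_*$
at any single point $(W^2,Q^2)$ would exclude there every model of the form
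\eqref{kt} with $\tilde\sigma\ge0$.

\section{Conclusion}

The mass integrals of the CDP can be done exactly for any range of $q\bar q$
masses. At HERA energies the threshold mass enters through elementary functions,
and the upper limit adds a term with four dilogarithms. The exact expression
\eqref{fit} has the same parameters as the factorized one, and it removes errors
that reach 15\,\% in the longitudinal cross section. It also shows that the
masses active in the saturation region are set by the saturation scale.

For $z$-independent, non-negative gluon distributions, the largest possible
value of $R$ is $(6-4\cG)/(14\cG-5)$. Both results refer to the leading-order
photon wave functions in \eqref{cdp}; higher Fock states are not included.

\appendix
\setcounter{section}{1}\setcounter{equation}{0}
\section*{Appendix A. Derivation of the Closed Form (\ref{main})}

We write both integrands in \eqref{JK} as exterior derivatives and apply Stokes'
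theorem.

Let $t=\ln(D'/D)$ and $\phi_\pm=\arg(k-c_\pm)$. Since $c_++c_-=1$ and
$c_+c_-=-\tau$, the values of $D$ and $D'$ at $k=c\equiv c_\pm$ are
\begin{equation}
D_c=\pm Sc,\qquad D'_c=\pm S(c-1),
\label{Dc}
\end{equation}
and $t(c_\pm)=\mp\lambda$. Put $\kappa=k-c$. Then
\begin{equation}
D=D_c+2c\,\mathrm{Re}\,\kappa+|\kappa|^2,\qquad
D'=D_c'+2(c-1)\mathrm{Re}\,\kappa+|\kappa|^2 .
\end{equation}
It follows that $\vec\kappa\cdot\nabla D=D-D_c+|\kappa|^2$, and similarly for
$D'$. By \eqref{Dc}, also $D_cD'-D_c'D=\pm S|\kappa|^2$. Hence
\begin{equation}
dt\wedge d\phi_\pm=\frac{\vec\kappa\cdot\nabla t}{|\kappa|^2}\,d^2k
=\frac{D-D'\pm S}{DD'}\,d^2k .
\end{equation}
The one-forms
\begin{equation}
\gamma_J=(t+\lambda)\,d\phi_+-(t-\lambda)\,d\phi_-,\qquad
\gamma_K=\frac{|k|^2}{2D}\,d\arg k+\frac{|k'|^2}{2D'}\,d\arg k'
\end{equation}
therefore satisfy
\begin{equation}
d\gamma_J=\frac{2S}{DD'}\,d^2k,\qquad
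d\gamma_K=\tau\Bigl(\frac1{D^2}+\frac1{D'^2}\Bigr)d^2k .
\end{equation}
The form $\gamma_K$ is smooth. The form $\gamma_J$ is smooth except at $c_\pm$,
where the coefficient $t\pm\lambda$ of the singular differential vanishes. A
small circle or arc around $c_\pm$ thus contributes nothing as its radius tends
to zero. Wherever these points lie relative to $\Omega$, we have
\begin{equation}
J=\frac1{4\pi S}\oint_{\partial\Omega}\gamma_J,\qquad
K=\frac1{2\pi}\oint_{\partial\Omega}\gamma_K .
\end{equation}

The rotation $k\to1-k$ leaves $\Omega$, $\gamma_J$ and $\gamma_K$ unchanged, and
it exchanges the circles around $0$ with those around $1$. We may therefore
integrate over the former and multiply by two. On $k=\sqrt{a_i}\,e^{i\vartheta}$,
the quantity $|k'|^2=a_i+1-2\sqrt{a_i}\cos\vartheta$ increases with
$|\vartheta|\le\pi$. The part of this circle that belongs to $\partial\Omega$ is
thus $\theta_{i0}\le|\vartheta|\le\theta_{i1}$, with the angles \eqref{thetaij}.
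Its orientation is positive for $i=1$ and negative for $i=0$. The integrands are
even in $\vartheta$, which gives another factor of two. We arrive at
\eqref{main} with
\begin{equation}
\cJ(a,\theta)=\frac1{\pi S}\int_0^\theta\gamma_J,\qquad
\cK(a,\theta)=\frac2\pi\int_0^\theta\gamma_K,\qquad(k=\sqrt a\,e^{i\vartheta}).
\label{arcs}
\end{equation}

It remains to evaluate \eqref{arcs}. The function $\chi=\chi(p,\vartheta)$ obeys
\begin{equation}
e^{i\chi}=\frac{e^{i\vartheta}-p}{1-pe^{i\vartheta}},\qquad
\frac{\partial\chi}{\partial\vartheta}=\frac{1-p^2}{|1-pe^{i\vartheta}|^2}.
\label{moeb}
\end{equation}
On the circle, $D=\tau+a$ and $D'=N|1-re^{i\vartheta}|^2$, with $0<r<1$ and
$N(1-r^2)=\sqrt X$. Consequently
\begin{equation}
\int_0^\theta\frac{d\vartheta}{D'}=\frac{\chi(r,\theta)}{\sqrt X}.
\label{intD}
\end{equation}
Moreover, $|k'|^2d\arg k'=(a-\sqrt a\cos\vartheta)\,d\vartheta
=\frac12(D'+a-\tau-1)\,d\vartheta$. Thus
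\begin{equation}
\gamma_K=\frac14\Bigl[\frac{\tau+3a}{\tau+a}+\frac{a-\tau-1}{D'}\Bigr]d\vartheta,
\end{equation}
and \eqref{Karc} follows.

For $\gamma_J$, the definition \eqref{sp} yields
\begin{equation}
d\phi_\pm=\frac12\Bigl[1+\frac{a-c_\pm^2}{|k-c_\pm|^2}\Bigr]d\vartheta
=\frac12\bigl[d\vartheta+s_\pm\,d\chi(p_\pm,\vartheta)\bigr].
\end{equation}
This gives \eqref{Jarc} with
$h_\pm=\frac12\int_0^{\chi_\pm}(t\pm\lambda)\,d\chi$. Inverting \eqref{moeb}, we
find
\begin{equation}
t=\ln\frac{N(1-rp)^2}{\tau+a}+2\ln\Bigl|1-\frac{r-p}{1-rp}\,e^{i\chi}\Bigr|
-2\ln\bigl|1+pe^{i\chi}\bigr| .
\end{equation}
For real $b$ with $|b|<1$, termwise integration gives
$\int_0^\chi\ln|1-be^{i\chi'}|\,d\chi'=-\mathrm{Im}\,\Li(be^{i\chi})$. This
proves \eqref{h} and completes the derivation of \eqref{main}.

For \eqref{simple} we need the full circle. Since $\chi(r,\pi)=\pi$, the value
$\cK(\mu,\pi)$ is read off from \eqref{Karc}. Stokes' theorem for a disk and
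\eqref{intD} give
\begin{equation}
\cJ(\mu,\pi)=\frac1\pi\int_{|k|^2\le\mu}\frac{d^2k}{DD'}
=\int_\tau^\eta\frac{dD}{D\sqrt{D^2-2D+S^2}} .
\end{equation}
A primitive is $-S^{-1}\ln[(S^2-D+S\sqrt{D^2-2D+S^2})/D]$. At $D=\tau$ the
argument of the logarithm equals $(S+1)^2/(S-1)$. Hence
\begin{equation}
\cJ(\mu,\pi)=\frac\lambda S-\frac1S\ln\frac{S^2-\eta+S\sqrt{X_0}}{(S+1)\eta},
\end{equation}
and \eqref{simple} follows. The terms $\cJ(\xi,\theta_\xi)$ and
$\cK(\xi,\theta_\xi)$ are the integrals \eqref{JK} for $a_0=0$. For
$\xi\to\infty$ they tend to the integrals over the plane, which are
\begin{equation}
J=\frac12\int_0^1\frac{dv}{\tau+v(1-v)}=\frac\lambda S,\qquad K=1,
\label{plane}
\end{equation}
where $v$ is a Feynman parameter.

\setcounter{section}{2}\setcounter{equation}{0}
\section*{Appendix B. The Limits (\ref{photo}) to (\ref{fixedtau})}

For $\mu>0$ the integrals \eqref{ILT} are continuous at $\tau=0$, where $I_L=0$
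and $I_T=J$. With $S=1$ and $\sqrt{X_0}=1-\mu$, \eqref{simple} gives
$J=\ln((1-\mu)/\mu)$ for $\xi=\infty$. Displacing the two outer arcs of $\Omega$
and using \eqref{intD}, we obtain
\begin{equation}
\frac{\partial J}{\partial\xi}=\frac{\chi(r,\theta_\xi)}{\pi\,\xi(\xi-1)},\qquad
r=\frac1{\sqrt\xi}=2\cos\theta_\xi .
\end{equation}
In terms of $\varphi=\pi-2\theta_\xi<\pi/3$, we have
$\chi(r,\theta_\xi)=(\pi+3\varphi)/2$ and
$1-1/\xi=\cos(3\varphi/2)/\cos(\varphi/2)$. Therefore
\begin{equation}
J-J\big|_{\xi=\infty}=\frac1{2\pi}\int_0^\varphi(\pi+3\varphi')\,
d\ln\frac{\cos(3\varphi'/2)}{\cos(\varphi'/2)} .
\end{equation}
Integration by parts, with
$\int_0^\varphi\ln(2\cos(\varphi'/2))\,d\varphi'=\Cl(\pi-\varphi)$, yields
\eqref{photo}.

For large $\xi$ we put $k=\frac12+\sqrt s\,e^{i\phi}$. Then
$d^2k=\frac12ds\,d\phi$, $(D-D')^2=4s\cos^2\phi$, and
\begin{equation}
DD'=\bigl(\tau+s+\tfrac14\bigr)^2-s\cos^2\phi
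=(\tau+s)^2\Bigl[1+O\Bigl(\frac1{\tau+s}\Bigr)\Bigr],
\end{equation}
uniformly for $\tau+s\ge1$. To this relative accuracy, the integrands are
\begin{equation}
dJ=\frac{ds\,d\phi}{4\pi(\tau+s)^2},\qquad
dI_L=\frac{\tau s\cos^2\phi\;ds\,d\phi}{\pi(\tau+s)^4}.
\label{asym}
\end{equation}
The outer boundary of $\Omega$ is $s=\xi-\sqrt\xi\,|\cos\phi|+O(1)$. At fixed
$\tau$, integration of \eqref{asym} over its exterior gives \eqref{fixedtau}.

At fixed $u$, $\tau$ is of order $\xi$. The use of \eqref{asym} in the whole
interior, the neglect of the two excluded disks, and the replacement of $\tau$
by $\eta$ each cause a relative error $O(1/\xi)$. Integration up to $s=\xi$
gives $I_L=G_L/(6\eta)$ and $J=u/(2\eta(1+u))=(G_L+2G_T)/(6\eta)$. Since
$\int_0^{2\pi}|\cos\phi|\,d\phi=4$ and $\int_0^{2\pi}|\cos\phi|^3d\phi=8/3$, the
shift of the boundary adds, to first order,
\begin{equation}
\Delta J=-\frac{\sqrt\xi}{\pi(\eta+\xi)^2},\qquad
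\Delta I_L=-\frac{8\,\eta\,\xi^{3/2}}{3\pi(\eta+\xi)^4}.
\end{equation}
The second order is again of relative size $1/\xi$. With $I_T=J-I_L$ we obtain
\eqref{fixedu}.

\setcounter{section}{3}\setcounter{equation}{0}
\section*{Appendix C. Proof of the Bound (\ref{bound})}

We have to show that $\Phi_L\le R_*\Phi_T$. From \eqref{split} and
\eqref{plane}, with $\omega=v(1-v)$,
\begin{equation}
I_L=\int_0^1dv\,\frac{\omega}{\tau+\omega},\qquad
I_T=\frac12\int_0^1dv\,\frac{1-2\omega}{\tau+\omega}.
\label{feyn}
\end{equation}
We treat massless, heavy and light quarks in turn.

\subsection*{C.1 Massless quarks}

For $m_f=0$, \eqref{Phi} takes the well-known form (compare e.g.\ ref.~\cite{BB})
\begin{equation}
\Phi_L=\int dz\,dv\,\frac{4w\omega}{wQ^2+\omega l^2},\qquad
\Phi_T=\int dz\,dv\,\frac{(1-2w)(1-2\omega)}{2(wQ^2+\omega l^2)} .
\end{equation}
The Mellin transforms of these functions are also known \cite{CH,BNP}; we
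rederive them to fix the normalization. With $y=\ln(Q^2/l^2)$,
\begin{equation}
\frac1{wQ^2+\omega l^2}=\frac1{2Ql\sqrt{w\omega}}\int_{-\infty}^\infty d\nu\,
\frac{e^{i\nu y}(w/\omega)^{i\nu}}{\cosh\pi\nu}.
\end{equation}
The Beta function $b=\int_0^1dz\,w^{-1/2+i\nu}$ satisfies
$|b|^2=\pi\tanh(\pi\nu)/\nu$ and
$\int_0^1dz\,w^{1/2+i\nu}=b\,(\frac12+i\nu)/(4+4i\nu)$. Hence
\begin{equation}
\begin{pmatrix}\Phi_L\\\Phi_T\end{pmatrix}=\frac\pi{16Ql}\int d\nu\,
\frac{e^{i\nu y}\sinh\pi\nu}{\nu(1+\nu^2)\cosh^2\pi\nu}
\begin{pmatrix}\frac12+2\nu^2\\[1mm]\frac94+\nu^2\end{pmatrix}
=\frac1{16Ql}\begin{pmatrix}2f-\frac32F\\[1mm]f+\frac54F\end{pmatrix}.
\label{mellin}
\end{equation}
Here $f(y)=\pi\int d\nu\,e^{i\nu y}\sinh(\pi\nu)/(\nu\cosh^2\pi\nu)$, and $F(y)$
is the same integral with an additional factor $1/(1+\nu^2)$. Both functions are
smooth and even, and they vanish at infinity. They are related by $F-F''=f$, or
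$F(y)=\frac12\int e^{-|y-y'|}f(y')\,dy'$. An integration by parts in $\nu$ gives
\begin{equation}
f'(y)=-\frac y{\cosh(y/2)},
\label{fprime}
\end{equation}
so that $f>0$. Expanding $1/\cosh(y/2)$ in exponentials, we find
\begin{equation}
\begin{split}
f(0)&=\int_0^\infty\frac{y\,dy}{\cosh(y/2)}=8\cG,\\
F(0)&=f(0)-\int_0^\infty\frac{y\,e^{-y}\,dy}{\cosh(y/2)}=8(2\cG-1).
\end{split}
\end{equation}
Insertion into \eqref{mellin} shows that $\Phi_L/\Phi_T=R_*$ at $y=0$.
Consequently,
\begin{equation}
16Ql\,(R_*\Phi_T-\Phi_L)=\bigl(\tfrac54R_*+\tfrac32\bigr)H(y),\qquad H=F-cf,
\end{equation}
with $c=F(0)/f(0)=2-1/\cG=0.908\ldots$ We show that $H(y)>0$ for $y>0$.

The function $H$ obeys
\begin{equation}
H-H''=\Sigma\equiv(1-c)f+cf'',\qquad H(0)=H'(0)=H(\infty)=0 .
\label{ode}
\end{equation}
With $T=\tanh(y/2)$ and $g=1-yT/2$, \eqref{fprime} implies
\begin{equation}
f''=-\frac g{\cosh(y/2)},\qquad
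\Sigma'=\frac{c\,Tg+\frac14(5c-4)\,y}{\cosh(y/2)} .
\end{equation}
For $y>0$ the function $g$ decreases from $1$ and has a single zero. Up to this
zero, $\Sigma$ increases strictly, because $c>4/5$. From this zero on,
$f''\ge0$, and thus $\Sigma>0$. Since $\Sigma(0)=8(1-\cG)-c<0$, there is a $y_0>0$
with $\Sigma<0$ on $[0,y_0)$ and $\Sigma>0$ on $(y_0,\infty)$.

For $0<y\le y_0$, \eqref{ode} gives
\begin{equation}
H(y)=-\int_0^y\sinh(y-y')\,\Sigma(y')\,dy'>0 .
\end{equation}
Suppose that $H\le0$ somewhere beyond $y_0$. As $H(y_0)>0$ and $H(\infty)=0$,
there would be a minimum in $(y_0,\infty)$ with $H\le0$ and $H''\ge0$. This
contradicts $\Sigma>0$. Hence $\Phi_L\le R_*\Phi_T$ for $m_f=0$, with equality
only at $l^2=Q^2$.

\subsection*{C.2 Heavy quarks, $m_f^2\ge Q^2/3$}

The polynomials $1-6\omega$ and $\omega(1-5\omega)$ have vanishing integral over
$v$. Each changes sign once, from positive to negative, at some $\omega_0$ in
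$(0,\frac14)$. For any decreasing function $h(\omega)$, it follows that
\begin{equation}
\int_0^1dv\,(1-6\omega)\,h(\omega)\ge0,\qquad
\int_0^1dv\,\omega(1-5\omega)\,h(\omega)\ge0,
\label{cheb}
\end{equation}
as one sees by subtracting $h(\omega_0)$ from $h$. Applied to \eqref{feyn}, the
first inequality gives $I_T\ge2I_L$. Since $w\le1/4$, the ratio of the
integrands in \eqref{Phi} satisfies
\begin{equation}
\frac{4w(1-\beta)I_L}{(1-2w)I_T+\beta I_L}\le\frac{1-\beta}{1+\beta}
\le\frac1{1+8m_f^2/Q^2}\le\frac3{11}<R_* .
\end{equation}

\subsection*{C.3 Light quarks, $0<m_f^2<Q^2/3$}

We reduce this case to the massless one by trading quark mass for gluon
momentum at fixed $l^2+10m_f^2$. The derivative in this direction is
\begin{equation}
\cD=l^4\Bigl(\frac\partial{\partial m_f^2}-10\frac\partial{\partial l^2}\Bigr).
\end{equation}
We define three positive functions of $\tau$,
\begin{equation}
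(A,\,B,\,C)=\int_0^1\frac{dv}{(\tau+\omega)^2}\,
\Bigl(\frac{1-4\omega}2,\;\omega,\;5\omega^2\Bigr).
\end{equation}
By \eqref{cheb}, they are ordered as
\begin{equation}
A\ge B\ge C>0 .
\label{order}
\end{equation}
Since $1-4\omega=(1-2v)\,d\omega/dv$, an integration by parts gives
$A=I_L/\tau$. With a prime denoting $d/d\tau$, \eqref{feyn} yields
\begin{equation}
I_L'=-B,\qquad(\tau I_L)'=\frac C5,\qquad I_T'=-A-B,\qquad
(\tau I_T)'=\frac B2-\frac C5 .
\end{equation}
For any function $h(\tau)$ we have $\cD(h/l^2)=h'+10(\tau h)'$. Moreover,
$\partial\beta/\partial m_f^2=(1-\beta)/(\tau l^2)$. From \eqref{Phi}, therefore,
\begin{align}
-\cD\Phi_L&=\int_0^1dz\;4w(1-\beta)(A+B-2C)\ge0,\label{DL}\\
\cD\Phi_T&=\int_0^1dz\,\bigl[(1-2w)(4B-A-2C)+(1-\beta)A+\beta(2C-B)\bigr].
\label{DT}
\end{align}

The integrand in \eqref{DT} is not positive everywhere, but we may add a total
derivative. From $\partial(wA)/\partial w=\beta A-(1-\beta)B$ we obtain
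\begin{equation}
\frac d{dz}\bigl[(1-2z)\,w(1+2w)A\bigr]
=-12w^2A+(1-2w-8w^2)\bigl(\beta A-(1-\beta)B\bigr).
\label{total}
\end{equation}
Its integral over $z$ vanishes, because $A$ is bounded for $m_f>0$. Adding
\eqref{DT}, three times \eqref{DL}, and the integral of \eqref{total}, we find
\begin{equation}
\cD(\Phi_T-3\Phi_L)=\int_0^1dz\,\bigl(n_AA+n_BB+n_CC\bigr),
\label{cert}
\end{equation}
where
\begin{equation}
\begin{split}
n_A&=14w(1-\beta)-4w^2(3+2\beta),\\
n_B&=3-8w+(1-\beta)(14w+8w^2),\\
n_C&=4w-(1-\beta)(2+24w).
\end{split}
\end{equation}
For $w\le1/4$ and $m_f^2<Q^2/3$, we have $1-\beta=w/(w+m_f^2/Q^2)\ge12w/7$. Thus
$n_A\ge24w^2-20w^2\ge0$. Furthermore $n_B>0$, and
\begin{equation}
n_A+n_B+n_C=\beta\,(3-4w-20w^2)+(1-\beta)(1-4w^2)\ge\tfrac34 .
\end{equation}
The integrand in \eqref{cert} equals
\begin{equation}
n_A(A-B)+(n_A+n_B)(B-C)+(n_A+n_B+n_C)\,C,
\end{equation}
which is positive by \eqref{order}. Since $1/R_*>3$, \eqref{DL} now shows that
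$\Psi=\Phi_T-\Phi_L/R_*$ satisfies $\cD\Psi>0$.

We lower $m_f^2$ to zero at fixed $Q^2$ and fixed $l^2+10m_f^2$. Along this
path $\Psi$ decreases strictly. It is continuous at the end point by dominated
convergence, since $I_L\le1$, $\beta\to0$ for $0<z<1$, and $I_T$ is bounded by its
end-point value, which has only a logarithmic singularity at $w=0$. Hence
\begin{equation}
\Psi(Q^2,l^2,m_f^2)>\Psi(Q^2,\,l^2+10m_f^2,\,0)\ge0,
\end{equation}
where the last inequality was shown in Section C.1. This completes the proof of
\eqref{bound}, including the case of equality.

\end{document}
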